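\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{F{\o}lner averages, almost finiteness, and $\cZ$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kerr's theorem that an almost finite free minimal action
of a countably infinite group on a compact metrizable space has a $\cZ$-stable
crossed product. Approximately central generators for the dimension drop algebras
are written down explicitly as averages over a F{\o}lner set. The argument uses
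no quasitiling theorem, invariant measures, Cuntz comparison, or nuclearity, and
it does not pass through tracial $\cZ$-stability.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of McDuff \cite{McD70}, a II$_1$ factor with separable predual absorbs
the hyperfinite II$_1$ factor exactly when it contains approximately central unital
copies of the matrix algebras $M_n$. A C$^*$-algebra may have no nontrivial
projections, and in the corresponding test for absorption of the Jiang--Su algebra
$\cZ$ \cite{JiaSu99} the matrix algebras give way to dimension drop algebras.
In terms of generators and relations \cite{RorWin10,Win10}, a separable unital
C$^*$-algebra $A$ is $\cZ$-stable as soon as one can find, for each $n$,
\begin{enumerate}
\item an approximately central order-zero map $\varphi : M_n \to A$, and

\item an approximately central $v\in A$ with $v^* v = 1-\varphi (1)$ and
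$\varphi (e_{11} )v = v$.
\end{enumerate}
The second task is usually the harder one. For simple nuclear C$^*$-algebras,
Hirshberg and Orovitz \cite{HirOro13} showed, using the work of Matui and Sato on
property (SI) \cite{MatSat12}, that it is enough to make $1-\varphi (1)$ small in
the sense of Cuntz subequivalence. This weaker requirement is known as tracial
$\cZ$-stability.

For the crossed product of a free minimal action of a countably infinite amenable
group on a compact metrizable space, $\cZ$-stability is the one hypothesis of the
classification theorem that can fail (see the survey \cite{Gar26}). Kerr introduced
almost finiteness for such actions, extending a notion of Matui, and proved that it
implies $\cZ$-stability (Theorem~12.4 of \cite{Ker20}). This theorem remains the
usual passage from dynamics to classification, as for instance in the recent work
of Glasner and Liu \cite{GlaLiu26}. Our purpose is to give a short and elementary
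proof of it in full generality (Theorem~\ref{T-main}).

Kerr's proof develops an argument of Conley, Jackson, Kerr, Marks, Seward, and
Tucker-Drob \cite{CJKMST18}. The towers provided by almost finiteness are first
shrunk, with the help of a comparison theorem involving invariant measures. Their
shapes are then cut into tiles of bounded size by the Ornstein--Weiss quasitiling
theorem \cite{OrnWei87}, and tiles in similar positions are grouped into $n$-tuples
to produce $\varphi$. A lemma of Phillips \cite{Phi14} reduces the required Cuntz
subequivalence to one between functions, and the Hirshberg--Orovitz theorem finishes
the proof. The later treatments known to us also rely on structure theory for
nuclear C$^*$-algebras to reach $\cZ$-stability. Ma and Wu \cite{MaWu20}, working
with groupoids, obtain tracial $\cZ$-stability by nesting castles. Liao and Tikuisis
\cite{LiaTik22} and Lu \cite{Lu26} establish versions of tracial $\cZ$-stability for
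the Cartan pair. Another route combines uniform property $\Gamma$ \cite{KerSza20}
with strict comparison \cite{CETW22}.

We will instead carry out (i) and (ii) directly. It was suggested in the introduction
of \cite{Ker20} that the centrality of $v$ might be inaccessible to tiling methods,
but it turns out to come from the same operation as the centrality of $\varphi$.
We first build an order-zero map $\psi$ and an element $w$ with $w^* w = 1-\psi (1)$
by moving open sets through small distances, so that both almost commute with given
continuous functions. We then average over a F{\o}lner set $F$:
\[
\varphi (b) = \frac{1}{|F|} \sum_{g\in F} u_g \psi (b) u_g^* , \qquad
v = \frac{1}{|F|^{1/2}} \sum_{g\in F} u_g w u_g^* .
\]
Minimality lets us place the range of $w$ in a set whose $F$-translates are disjoint.
The summands of $v$ then have orthogonal ranges, and a single Pythagorean identity
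gives both the equation $v^* v = 1-\varphi (1)$ and the commutator estimates for $v$.
A second simplification is that the tiles need not be individually almost invariant.
All that matters is that they have finitely many possible shapes and small total
boundary, and such tiles are produced in one step by ordering a finite set at random.
The only result that we quote is the criterion (i)--(ii) itself, which holds for all
separable unital C$^*$-algebras and on which the Hirshberg--Orovitz theorem also rests.

Several of the ingredients are borrowed. The grouping of tiles into $n$-tuples comes
from \cite{CJKMST18,Ker20}, and the construction of $w$ from a partition of unity is
a localized form of the one in Lemma~12.3 of \cite{Ker20}. Averaging translates with
orthogonal ranges is the device behind equivariant property (SI) for actions on simple
C$^*$-algebras, as developed by Matui--Sato \cite{MatSat14}, Sato \cite{Sat19}, and
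Szab{\'o} \cite{Sza21}. The random ordering is Broder's min-hash \cite{Bro97}, and is
used to partition metric spaces in \cite{CalKarRab05}. A related random cutting of
amenable Cayley graphs appears in work of Elek and Tim{\'a}r \cite{EleTim11}.
Our contribution is to combine these into a direct construction.

Section~\ref{S-notation} collects the definitions. In Section~\ref{S-tiles} we cut
a coloured F{\o}lner set into $n$-tuples of identical tiles, and in
Section~\ref{S-towers} we apply this to the towers of an almost finite action.
The averaging is done in Section~\ref{S-main}.

\section{Notation and terminology}\label{S-notation}

Throughout, $G$ denotes a countably infinite discrete group with identity $e$, and
$G\curvearrowright X$ a continuous action on a nonempty compact metrizable space,
on which we fix a compatible metric.

Given a finite set $K\subseteq G$ and $\delta > 0$, a nonempty finite set
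$S\subseteq G$ is {\it $(K,\delta )$-invariant} if $Ks\subseteq S$ for at least
$(1-\delta )|S|$ elements $s\in S$. The other customary versions of this condition
agree with it up to a change of $K$ and $\delta$. A statement holds for
{\it sufficiently invariant} $S$ if for some $K$ and $\delta$ it holds for all
$(K,\delta )$-invariant $S$. As $G$ is infinite, sufficiently invariant sets have
cardinality as large as we please.

For a closed set $C\subseteq X$ and an open set $B\subseteq X$, the notation
$C\prec B$ means that there are finitely many open sets $Y_q$ covering $C$ and
elements $r_q \in G$ for which the sets $r_q Y_q$ are pairwise disjoint and
contained in $B$. An {\it open castle} is a finite family of pairs $(W_k ,S_k )$,
called {\it towers}, with $W_k \subseteq X$ open and $S_k \subseteq G$ finite, such
that the sets $sW_k$, taken over all $k$ and all $s\in S_k$, are pairwise disjoint.
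These sets are the {\it levels}, and the sets $S_k$ are the {\it shapes}.
The following is Definition~8.2 of \cite{Ker20}, with its two tolerances merged.

\begin{definition}\label{D-af}
A free action $G\curvearrowright X$ is {\it almost finite} if for every finite set
$K\subseteq G$ and $\delta > 0$ one can find an open castle $\{ (W_k ,S_k ) \}_k$,
with $(K,\delta )$-invariant shapes and levels of diameter less than $\delta$,
together with sets $S_k' \subseteq S_k$ satisfying $|S_k' | < \delta |S_k |$ and
\begin{equation}\label{E-af}
X\setminus \bigsqcup_k S_k W_k \prec \bigsqcup_k S_k' W_k .
\end{equation}
\end{definition}

The existence of such shapes forces $G$ to be amenable.

We write $u_s$ for the canonical unitaries in the reduced crossed product
$C(X)\rtimes_\lambda G$, and $\alpha_s (f) = u_s fu_s^*$ for $f\in C(X)$, so that
$\alpha_s (f)(x) = f(s^{-1} x)$. For an open set $V$ we identify $C_0 (V)$ with the
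functions in $C(X)$ that vanish off $V$. The matrix units of $M_n$ are denoted by
$e_{jk}$. A completely positive contractive (c.p.c.) map is {\it order zero} if it
sends orthogonal positive elements to orthogonal elements.

\section{F{\o}lner sets and matched tiles}\label{S-tiles}

The lemma below is our substitute for quasitiling. One should think of $p$ as a
colouring, of $T_i c_{i,1} , \dots , T_i c_{i,n}$ as identically coloured tiles,
and of $E$ as providing a margin around each tile.

\begin{lemma}\label{L-tiles}
Suppose that $G$ is amenable. Let $E\subseteq G$ be a finite set containing $e$,
and let $P$ be a nonempty finite set, $n\in\Nb$, and $\eta > 0$. Then for every
sufficiently invariant $S\subseteq G$ and every map $p : S\to P$ there are a finite
set $I$ and, for $i\in I$, finite sets $T_i \subseteq G$ and elements
$c_{i,1} , \dots , c_{i,n} \in G$ such that
\begin{enumerate}
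\item the sets $ET_i c_{i,j}$ for $i\in I$ and $1\leq j\leq n$ are pairwise disjoint
subsets of $S$,

\item $p(tc_{i,1} ) = \dots = p(tc_{i,n} )$ for all $i\in I$ and $t\in ET_i$,

\item $|S\setminus \bigsqcup_{i,j} T_i c_{i,j} | \leq \eta |S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a nonempty finite set $D\subseteq G$ which is so nearly invariant under right
translation by $E$ that the set $D_0 = \bigcap_{g\in E} Dg$ satisfies
$|D_0 | \geq (1-\eta /3)|DE|$. Let $S$ be $(E,\eta /3)$-invariant.

Choose a linear order on $DES$ uniformly at random, and for $s\in ES$ let $m(s)$ be
the least element of $Ds$. Given $s\in S$, the least element of $DEs$ lies in $D_0 s$
with probability $|D_0 |/|DE|$. In that event it is the least element of $Dgs$ for
every $g\in E$, so that $m$ is constant on $Es$. Taking expectations, we can thus fix
an order for which $m$ is constant on $Es$ for at least $(1-\eta /3)|S|$ elements
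$s\in S$. For $c\in G$ put
\[
T(c) = \{ t\in G : Etc \subseteq S\cap m^{-1} (c) \} .
\]
The sets $ET(c)c$ are pairwise disjoint subsets of $S$. The union of the sets $T(c)c$
contains every $s$ such that $Es\subseteq S$ and $m$ is constant on $Es$, and so it
misses at most $2\eta |S|/3$ elements of $S$. Moreover $T(c)\subseteq D^{-1}$, since
$t\in T(c)$ implies $c = m(tc)\in Dtc$.

For each of the finitely many $c$ with $T(c)\neq\emptyset$, define the {\it type} of
$c$ to be the set $T(c)$ together with the map $t\mapsto p(tc)$ on $ET(c)$. There are
at most $N = 2^{|D|} |P|^{|E||D|}$ types. Divide the elements of each type into
disjoint $n$-tuples, discarding fewer than $n$ of them. List all of the resulting
tuples as $(c_{i,1} , \dots , c_{i,n} )$ for $i\in I$ and set $T_i = T(c_{i,1} )$.
Then (i) and (ii) hold. The discarded tiles $T(c)c$ contain at most $nN|D|$ elements
in total. This bound does not depend on $S$ or $p$, and so it is at most $\eta |S|/3$
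for sufficiently invariant $S$, which gives (iii).
\end{proof}

\section{Almost finiteness and matched towers}\label{S-towers}

We now colour the levels of a castle according to their position in $X$. The result
is a castle consisting of $n$ nearby copies of the same thing, whose complement can
be moved into any of finitely many prescribed parts of the first copy.

\begin{lemma}\label{L-towers}
Let $G\curvearrowright X$ be an almost finite free minimal action. Let $E\subseteq G$
be a finite set containing $e$, let $\cU$ be a finite cover of $X$ by nonempty open
sets, and let $n\in\Nb$. Then there are a finite set $I$ and, for $i\in I$, open sets
$V_i \subseteq X$, finite sets $T_i \subseteq G$, and elements
$c_{i,1} , \dots , c_{i,n} \in G$ such that, writing
$O_j = \bigcup_{i\in I} T_i c_{i,j} V_i$ and $O = O_1 \cup\dots\cup O_n$,
\begin{enumerate}
\item the sets $tc_{i,j} V_i$ for $i\in I$, $t\in ET_i$, and $1\leq j\leq n$ are
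pairwise disjoint,

\item for all $i\in I$ and $t\in ET_i$ the sets $tc_{i,1} V_i , \dots , tc_{i,n} V_i$
lie in a common member of $\cU$,

\item $X\setminus O \prec O_1 \cap U$ for every $U\in\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality and compactness there is a finite set $K\subseteq G$ such that
$\{ g^{-1} U \}_{g\in K}$ covers $X$ for each $U\in\cU$. Let $\delta$ be a common
Lebesgue number for these covers and for $\cU$. Define $\eta$ by
$(2n+1)\eta = 1/(2|K|)$, and let $P$ be the power set of $\cU$. Take an open castle
$\{ (W_k ,S_k ) \}_k$ and sets $S_k' \subseteq S_k$ satisfying \eqref{E-af} such that
$|S_k' | < \eta |S_k |$, the levels have diameter less than $\delta$, and the shapes
are both $(K,\frac12 )$-invariant and sufficiently invariant for Lemma~\ref{L-tiles}.

Apply that lemma to each $S_k$ with the colouring
\[
p_k (s) = \{ U\in\cU : sW_k \subseteq U \}
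\]
to get $T_i$ and $c_{i,j}$ for $i$ in an index set $I_k$. Put $I = \bigsqcup_k I_k$,
and $V_i = W_k$ for $i\in I_k$. Then (i) is clear, and (ii) holds because $p_k (s)$
is never empty. Write
\[
S_{k,j} = \bigsqcup_{i\in I_k} T_i c_{i,j} , \qquad
S_k'' = S_k \setminus (S_{k,1} \sqcup\dots\sqcup S_{k,n} ) ,
\]
so that $O_j = \bigsqcup_k S_{k,j} W_k$ and $|S_k'' | \leq \eta |S_k |$.

To prove (iii), fix $U\in\cU$ and set $Q_k = \{ s\in S_k : sW_k \subseteq U \}$.
By the choice of $\delta$, every $s\in S_k$ with $Ks\subseteq S_k$ belongs to
$K^{-1} Q_k$. Hence $|Q_k | \geq |S_k |/(2|K|) = (2n+1)\eta |S_k |$. Since matched
tiles have the same colours, $|Q_k \cap S_{k,j} |$ does not depend on $j$, and so
\[
|Q_k \cap S_{k,1} | \geq \frac{|Q_k | - |S_k'' |}{n} \geq 2\eta |S_k |
\geq |S_k' | + |S_k'' | .
\]
There are thus injections $\sigma_k : S_k' \to Q_k \cap S_{k,1}$ and
$\tau_k : S_k'' \to Q_k \cap S_{k,1}$ with disjoint images. Let the open sets $Y_q$
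and group elements $r_q$ witness \eqref{E-af}. Then $X\setminus O$ is covered by the
open sets $Y_q \cap r_q^{-1} sW_k$ with $s\in S_k'$ together with the levels $sW_k$
with $s\in S_k''$. Translate the former by $\sigma_k (s)s^{-1} r_q$ and the latter by
$\tau_k (s)s^{-1}$. The images are pairwise disjoint subsets of $O_1 \cap U$.
\end{proof}

\section{F{\o}lner averages and $\cZ$-stability}\label{S-main}

The criterion from the introduction reads as follows. It is contained in
Proposition~2.3 of \cite{Win10}, where the relations in (i) are only required to hold
approximately.

\begin{theorem}\label{T-criterion}
A separable unital C$^*$-algebra $A$ is $\cZ$-stable provided that for every
$n\in\Nb$, finite set $\Omega\subseteq A$, and $\eps > 0$ there are a c.p.c.\
order-zero map $\varphi : M_n \to A$ and a $v\in A$ such that
\begin{enumerate}
\item $v^* v = 1-\varphi (1)$ and $\varphi (e_{11} )v = v$,

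\item $\| [a,v] \| \leq \eps$ and $\| [a,\varphi (b)] \| \leq \eps$ for all
$a\in\Omega$ and all contractions $b\in M_n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kerr]\label{T-main}
Let $G\curvearrowright X$ be an almost finite free minimal action of a countably
infinite group on a compact metrizable space. Then $C(X)\rtimes_\lambda G$ is
$\cZ$-stable.
\end{theorem}

\begin{proof}
Put $A = C(X)\rtimes_\lambda G$, and let $n\in\Nb$ and $0 < \eps < 1$. The products
$fu_s$ span a dense subspace of $A$, and the elements $v$ and $\varphi (b)$ in
Theorem~\ref{T-criterion} are contractions. It therefore suffices to treat
$\Omega = \Upsilon\cup \{ u_s : s\in K \}$ for finite sets $\Upsilon\subseteq C(X)$
and $K\subseteq G$.

Choose a finite set $F\subseteq G$ containing $e$ with
$|F\setminus sF| \leq \eps^2 |F|/4$ for all $s\in K$. Cover $X$ by nonempty open sets
$U_1 , \dots , U_L$ such that
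\begin{equation}\label{E-osc}
|f(gx) - f(gy)| \leq \frac{\eps}{2}
\qquad (f\in\Upsilon ,\ g\in F,\ x,y\in U_l ,\ 1\leq l\leq L) .
\end{equation}
Each $U_l$ is infinite, since finitely many of its translates cover the infinite set
$X$. We can thus recursively pick $x_l \in U_l$ outside of
$F^{-1} F \{ x_1 , \dots , x_{l-1} \}$. By freeness the points $gx_l$ for $g\in F$ and
$1\leq l\leq L$ are distinct, and so there are open sets $B_l$ with
$x_l \in B_l \subseteq U_l$ such that the corresponding sets $gB_l$ are pairwise
disjoint. Apply Lemma~\ref{L-towers} with
\[
E = FF^{-1} F , \qquad \cU = \{ U_1 , \dots , U_L , B_1 , \dots , B_L \} ,
\]
and keep the notation of its statement.

For each $l$ take open sets witnessing $X\setminus O \prec O_1 \cap B_l$ and intersect
them with $U_l$. Collecting these over all $l$, we obtain open sets
$Y_1 , \dots , Y_Q$ covering $X\setminus O$ and elements $r_1 , \dots , r_Q \in G$
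such that
\begin{enumerate}
\item[(a)] the sets $gr_q Y_q$ for $g\in F$ and $1\leq q\leq Q$ are pairwise disjoint,

\item[(b)] for each $q$ we have $r_q Y_q \subseteq O_1$, and
$Y_q \cup r_q Y_q \subseteq U_l$ for some $l$.
\end{enumerate}
Let $\chi_0 , \chi_1 , \dots , \chi_Q$ be a partition of unity on $X$ whose closed
supports lie in $O, Y_1 , \dots , Y_Q$, respectively. Then
\[
Z = \supp \chi_0 \cup \bigcup_{q=1}^Q r_q \supp \chi_q
\]
is a compact subset of $O$. As $O$ is the disjoint union of the open sets
$tc_{i,j} V_i$ with $t\in T_i$, each of these meets $Z$ in a compact set. By Urysohn's
lemma there are hence $h_i \in C_0 (V_i )$ with $0\leq h_i \leq 1$ such that
\begin{equation}\label{E-one}
\alpha_{tc_{i,j}} (h_i ) = 1 \text{ on } Z\cap tc_{i,j} V_i
\qquad (i\in I,\ t\in T_i ,\ 1\leq j\leq n) .
\end{equation}

We now construct $\varphi$. By Lemma~\ref{L-towers}(i), the formula
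\[
\pi_{i,t} (e_{jk} \otimes f) = u_{tc_{i,j}} fu_{tc_{i,k}}^*
\qquad (i\in I,\ t\in ET_i )
\]
defines $^*$-homomorphisms $\pi_{i,t} : M_n \otimes C_0 (V_i )\to A$ with mutually
orthogonal images. For $b\in M_n$ set
\[
\psi (b) = \sum_{i\in I} \, \sum_{t\in F^{-1} FT_i} \pi_{i,t} (b\otimes h_i ) , \qquad
\varphi (b) = \frac{1}{|F|} \sum_{g\in F} u_g \psi (b)u_g^* .
\]
Conjugation by $u_g$ turns $\pi_{i,t}$ into $\pi_{i,gt}$, and so
\[
\varphi (b) = \sum_{i\in I} \sum_{t\in ET_i} \theta_i (t)\pi_{i,t} (b\otimes h_i ) ,
\]
where $\theta_i (t) \in [0,1]$ is the proportion of $g\in F$ for which
$t\in gF^{-1} FT_i$. Thus $\psi$ and $\varphi$ are both c.p.c.\ and order zero, and
they send diagonal matrices into $C(X)$. Since $\theta_i = 1$ on $FT_i$, we see from
\eqref{E-one} that
\begin{equation}\label{E-plateau}
\psi (1) = 1 \text{ on } Z , \qquad \varphi (e_{11} ) = 1 \text{ on } F(Z\cap O_1 ) .
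\end{equation}

Next we construct $v$. For $q=1,\dots ,Q$ put $y_q = (\chi_q (1-\psi (1)))^{1/2}$.
By \eqref{E-plateau} we have $\chi_0 (1-\psi (1)) = 0$, whence
$\sum_{q=1}^Q y_q^2 = 1-\psi (1)$. Define
\[
w = \sum_{q=1}^Q u_{r_q} y_q , \qquad
v = \frac{1}{|F|^{1/2}} \sum_{g\in F} u_g wu_g^* .
\]
By (a), for any functions $z_{g,q} \in C(X)$ the element
\[
a = \frac{1}{|F|^{1/2}} \sum_{g\in F} \sum_{q=1}^Q u_{gr_q} z_{g,q} y_q u_g^*
\]
has the property that all cross terms in $a^* a$ vanish, so that
\begin{equation}\label{E-Pythagoras}
a^* a = \frac{1}{|F|} \sum_{g\in F} \alpha_g
\bigg( \sum_{q=1}^Q |z_{g,q} |^2 y_q^2 \bigg) .
\end{equation}
Taking $z_{g,q} = 1$ yields $v^* v = 1-\varphi (1)$. Also,
$u_{gr_q} y_q = \alpha_{gr_q} (y_q )u_{gr_q}$, and by (b) the function
$\alpha_{gr_q} (y_q )$ is supported in $g(Z\cap O_1 )$. Hence
$\varphi (e_{11} )v = v$ by \eqref{E-plateau}. This establishes condition (i) of
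Theorem~\ref{T-criterion}.

For condition (ii), fix a contraction $b\in M_n$, and consider first an $s\in K$.
Cancelling common terms gives
\[
\| u_s \varphi (b)u_s^* - \varphi (b) \| \leq \frac{2|F\setminus sF|}{|F|} \leq \eps .
\]
For $H\subseteq F$ write $v_H = |F|^{-1/2} \sum_{g\in H} u_g wu_g^*$. Applying
\eqref{E-Pythagoras} with $z_{g,q}$ equal to $1$ for $g\in H$ and $0$ otherwise, we get
$\| v_H \|^2 \leq |H|/|F|$. Since $|F\setminus s^{-1} F| = |F\setminus sF|$, it follows
that
\[
\| u_s vu_s^* - v \|
= \| u_s v_{F\setminus s^{-1} F} \, u_s^* - v_{F\setminus sF} \|
\leq 2\bigg( \frac{|F\setminus sF|}{|F|} \bigg)^{1/2} \leq \eps .
\]

Finally, let $f\in\Upsilon$. The commutator $[f,v]$ is the element $a$ above for the
functions $z_{g,q} (x) = f(gr_q x) - f(gx)$. By (b) and \eqref{E-osc} we have
$|z_{g,q} | \leq \eps$ on $Y_q$, and so $\| [f,v] \| \leq \eps$ by
\eqref{E-Pythagoras}. As for $\varphi$, let $g\in F$ and put $f_g = u_g^* fu_g$. Then
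\[
[f_g , \pi_{i,t} (b\otimes h_i )] = \pi_{i,t} ([d, b\otimes h_i ]) ,
\]
where $d(x)$, for $x\in V_i$, is the diagonal matrix with entries
$f(gtc_{i,1} x) , \dots , f(gtc_{i,n} x)$. Every member of $\cU$ lies in some $U_l$,
so by Lemma~\ref{L-towers}(ii) and \eqref{E-osc} the matrix $d(x)$ is within $\eps /2$
of a scalar. The displayed commutator therefore has norm at most $\eps$. The images of
the $\pi_{i,t}$ being orthogonal, we obtain $\| [f_g ,\psi (b)] \| \leq \eps$ and hence
\[
\| [f,\varphi (b)] \|
= \bigg\| \frac{1}{|F|} \sum_{g\in F} u_g [f_g ,\psi (b)]u_g^* \bigg\| \leq \eps .
\]
Theorem~\ref{T-criterion} now shows that $A$ is $\cZ$-stable.
\end{proof}

\begin{remark}
The construction gives somewhat more than the statement. The elements
$\varphi (e_{jk} )$ and $v$ are finite sums of the form $\sum_s f_s u_s$, each
$\varphi (e_{jk} )$ normalizes $C(X)$, and $v^* C(X)v \subseteq C(X)$ by (a). Thus the
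approximately central dimension drop relations are realized exactly, and by elements
compatible with the Cartan subalgebra. One may compare this with the tracial
$\cZ$-stability of the pair studied in \cite{LiaTik22}.
\end{remark}

\end{document}
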